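# Analytical bounds and existence of fully backreacting hairy neutral reflecting shells in scalar-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static massless scalar hair outside neutral Dirichlet and Neumann reflecting shells, using the full Einstein-scalar-Gauss-Bonnet equations. Let $x=\sqrt\eta M/r_s^2$, where $\eta$ is the coupling, $M$ the mass and $r_s$ the shell radius. For linearized fields and $r_s\gg M$, Peng showed that hair requires $x\ge 1/(8\sqrt3)\approx0.072$. We prove that hair of any amplitude, with positive quasilocal mass and $r_s>2M$, requires $8\eta M\ln\frac{r_s}{r_s-2M}>r_s^3$. For large shells this raises the constant to $1/4$. For the quadratic coupling we also prove $x>1/8$ for all regular solutions, and $x\ge x_*\approx0.213$ for all weakly coupled ones, at every compactness. The constant $x_*$ is optimal. Finally we prove that backreacting hairy shells exist at every compactness, and that large ones exist below the linear threshold.

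## I. Introduction

No-hair theorems are not restricted to black holes. Hod showed that neutral horizonless stars with a reflecting surface cannot support static scalar fields [1], even with a coupling to the Ricci scalar [2]. For charged reflecting stars in Einstein gravity, a no-hair theorem at large radius is known with backreaction included [3].

A coupling to the Gauss-Bonnet invariant changes this picture. It allows black holes to scalarize [4–6], and Peng found that it also allows scalar clouds around neutral reflecting stars [7] and shells [8]. For massless fields he obtained the necessary condition
$$x\equiv\frac{\sqrt\eta\,M}{r_s^2}\ge\frac1{8\sqrt3},\tag{1}$$
together with Bessel-function clouds at discrete radii [8]. Both results assume a linearized field and $M\ll r_s$. Later work included a small scalar mass [9]. Zhang constructed nonlinear clouds numerically on a fixed Schwarzschild exterior and listed backreaction as an open problem [10].

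A linear bound need not survive in the full theory. With the quadratic coupling, hairy black holes exist on the side of the threshold where Schwarzschild is linearly stable [5]. To our knowledge, neither a version of (1) nor the existence of hairy shells has been established with backreaction.

Here we establish both. Section II derives two monotone masses and a characteristic relation valid at any amplitude. Section III gives bounds that are uniform in the compactness. Section IV constructs backreacting hairy shells and shows that the constant $x_*$ cannot be raised. Section V collects the results.

## II. Conditions for scalar condensation around backreacting reflecting shells

### A. Field equations and two monotone masses

We take the Lagrangian of [8],
$$\mathcal L=R-|\nabla\psi|^2+f(\psi)\,\mathcal R_{GB}^2 .\tag{2}$$
In this section $f$ is any smooth function such that, for some $\eta>0$,
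$$\psi f_\psi\ge0,\qquad f_{\psi\psi}\le2\eta .\tag{3}$$
This class contains $f=\eta\psi^2$, the Gaussian coupling of [4] and the quartic exponential coupling of [10].

Write $ds^2=-N^2dt^2+d\ell^2+r^2d\Omega^2$, with a prime for $d/d\ell$, and set
$$p=r',\quad u=1-p^2,\quad \nu=N'/N,\quad F=f_\psi\psi',\quad y=r^2\psi'^2,\quad W=r-4Fp,\quad K=N'u .$$
Then $Nr^2\mathcal R_{GB}^2=-8K'$, and the reduced Lagrangian is $2N(1+p^2)+4N'rp-Ny+8FK$. Its constraint and Euler-Lagrange equations are
$$4\nu\,(pW+2Fu)=2u+y,\tag{4}$$
$$(rp+2Fu)'=\tfrac12(1+p^2)-\tfrac14y,\tag{5}$$
$$(N'W)'+Np'+\frac{Ny}{2r}=0,\tag{6}$$
$$(Nr^2\psi')'=4f_\psi K' .\tag{7}$$
These are the standard static equations [4,11] in the proper-distance gauge.

By a **hairy shell** we mean a smooth solution on $r\ge r_s$ with $\psi\not\equiv0$ and the following properties.

- At the shell, $\psi=0$ (Dirichlet) or $\psi'=0$ (Neumann).
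- At infinity, $N\to1$, $\psi\to0$, $r^2\psi'\to-Q$ for a constant $Q$, and $ru/2$ and $r^2N'$ tend to the ADM mass $M>0$.
- Everywhere $N>0$ and $0<p<1$. Thus there is no horizon or throat, and the Misner-Sharp mass $ru/2$ is positive.
- As in [8], $r_s>2M$.

We write $g=1-2M/r$. The metric is not assumed to be close to Schwarzschild.

The charge $Q$ cannot vanish. To see this, put $Y=Nr^2\psi'-4f_\psi K$, so that $Y'=-4f_{\psi\psi}K\psi'$. Suppose $Q=0$, and let $S(r)$ be the supremum of $|r^2\psi'|$ beyond $r$. Since $K=O(r^{-3})$, integration from infinity gives $S\le Cr^{-4}S$, so $\psi=Y=0$ at large $r$. On compact intervals $|\psi'|+|Y'|\le C(|\psi|+|Y|)$, and hence $\psi\equiv0$.

The class (3) is invariant under $\psi\to-\psi$, so we take $Q>0$. Either boundary condition forces $\psi'$ to vanish somewhere. Let $r_p\ge r_s$ be its outermost zero. For $r>r_p$ we have
$$\psi>0,\qquad \psi'<0,\qquad F\le0,\qquad W\ge r .$$
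All estimates below are made in this region. The right side of (4) is positive, so $\nu$ never vanishes. Therefore $N'>0$ and $K>0$.

Define
$$q=p+\frac{2Fu}{r},\qquad M_1=\frac r2(1-q^2),\qquad M_2=rN'W-2NFu .\tag{8}$$
Where $F=0$, $M_1$ and $M_2$ are the Misner-Sharp and Komar masses. Both tend to $M$ at infinity. They obey
$$M_1'=\tfrac12(p-q)(1-pq)+\tfrac14qy,\qquad M_2'=-4FK .\tag{9}$$
The first identity follows from (5). For the second, use (6) for $(N'W)'$, then (5) for $rp'+2(Fu)'$, and then (4) for $pN'W$.

Now integrate inward from infinity. Since $q\le p<1$, we have $M_1'\ge0$ as long as $q>0$. Then $M_1\le M$, that is, $q^2\ge g>0$, so $q$ never reaches zero. Also $r^2N'\le M_2\le M$. It follows that $dN/dr=N'/p\le M/(r^2\sqrt g)=d\sqrt g/dr$. Thus, for $r\ge r_p$,
$$0<M_1,M_2\le M,\qquad p\ge q\ge\sqrt g,\qquad N\ge\sqrt g,\qquad 0<K\le\frac{2M^2}{r^3}.\tag{10}$$

### B. A characteristic relation valid at any amplitude

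Let $K_*=2M^2/r_p^3$ and $\psi_p=\psi(r_p)$. Integrating (7) by parts from $r_p$ gives
$$Nr^2|\psi'|=4\big[f_\psi\,(K_*-K)\big]_{r_p}^{r}+4\int_{r_p}^{r}f_{\psi\psi}\,(K_*-K)\,|\psi'|\,d\ell .$$
By (3) and (10), $0\le f_\psi\le2\eta\psi$ and $0\le K_*-K<K_*$. Hence
$$Nr^2|\psi'|<8\eta K_*\psi+8\eta K_*(\psi_p-\psi)=8\eta K_*\psi_p .$$
We integrate once more and use $Np\ge g$:
$$\psi_p=\int_{r_p}^\infty\frac{|\psi'|}{p}\,dr<8\eta K_*\psi_p\int_{r_p}^\infty\frac{dr}{r^2g}=\psi_p\,\frac{8\eta M}{r_p^3}\ln\frac1{g(r_p)} .$$
The factor multiplying $\psi_p$ on the right decreases with $r_p$, and $r_p\ge r_s$. We have proved:

**Theorem 1.** *For every coupling satisfying (3), every Dirichlet or Neumann hairy shell obeys*
$$\frac{8\eta M}{r_s^3}\,\ln\frac{r_s}{r_s-2M}>1 .\tag{11}$$

As $M/r_s\to0$, the lower bound on $x$ tends to $1/4$. This improves (1) by a factor $2\sqrt3$ in $x$, or $12$ in $\eta$. Relation (11) is stronger than (1) whenever $g(r_s)\ge10^{-5}$. It degenerates logarithmically as $r_s\to2M$, and we treat that regime next.

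## III. Characteristic relations uniform in the compactness

From now on $f=\eta\psi^2$. In this section $s=r_p/r$ and $c=2M/r_p<1$, so that $g=1-cs$. A subscript $s$ on a function denotes $d/ds$.

### A. Comparison with the Schwarzschild zero mode

Let $3a_*$ be the lowest eigenvalue of
$$\big((1-s)\phi_s\big)_s+3a_*s^2\phi=0,\qquad\phi(0)=0,\qquad\phi\text{ regular at }s=1,\tag{12}$$
with eigenfunction $\phi>0$, and put $x_*=\sqrt{a_*}/4$. The value $\eta/M^2=a_*$ is the scalarization threshold of the Schwarzschild black hole. Numerically $a_*\approx0.7255$ [4,5], so $x_*\approx0.213$.

Our proofs need only
$$0.716<a_*<0.7261 .\tag{13}$$
The upper bound is the Rayleigh quotient of $s+s^3$. The lower bound follows from the trace of the squared Green operator:
$$(3a_*)^{-2}\le\tfrac23\int_0^1s^2(1-s^3)\ln^2(1-s)\,ds=0.21672\ldots$$

**A barrier.** Set $w_1=(1-s)\phi_s/\phi\ge0$, $w_0=1/s-s^3$ and $h_i=a_*s^3+w_i$. By (12) and (13),
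$$-(h_1)_s=\frac{w_1^2}{1-s},\qquad-(h_0)_s=\frac1{s^2}+3(1-a_*)s^2\ge\big(w_0+\tfrac43s^3\big)^2 .$$
Let $\zeta=ch_1+(1-c)h_0$. Then $\zeta\ge\zeta(1)=a_*$, $\zeta_s(1)<0$, and $s\zeta\to1$ as $s\to0$. Since $g=c(1-s)+(1-c)$, the Cauchy-Schwarz inequality gives
$$-\zeta_s\ge\frac{v_0^2}{g},\qquad v_0=\zeta-a_*s^3+\tfrac43(1-c)s^3 .\tag{14}$$

**A Riccati equation.** Put $w=Nr^2|\psi'|/\psi$. Equation (7) becomes $(w+8\eta K)'=w^2/(Nr^2)$. Define
$$\tau=\frac{a_*r_p^4}{16\eta M^2},\qquad Z=\frac{a_*r_p^3\,(w+8\eta K)}{16\eta M_1M_2}.$$
Note that $x\ge x_*/\sqrt\tau$, so we need an upper bound on $\tau$. The function $Z$ satisfies
$$-Z_s=\frac{v^2}{B}-ZG,\qquad v=Z-a_*s^3(1-D)\ge0,\tag{15}$$
where
$$B=\frac{\tau M^2Np}{M_1M_2},\qquad G=-\big(\ln M_1M_2\big)_s,\qquad D=1-\frac{r^3K}{2M_1M_2}.$$
At $s=1$ we have $Z=a_*$ and $Z_s=0$. As $s\to0$ we have $sZ\to\tau$.

The nonlinearity lowers $K$, which is measured by $D$ and favours hair. It also moves mass into the hair, which is measured by $G$ and opposes it. We now compare the two effects.

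**Exact expressions.** For $r>r_p$ introduce the positive quantities
$$\xi=-4F\nu,\quad\omega=-\frac{4Fp}{r},\quad\rho=\frac1{1+\omega},\quad j=\frac y{2u},\quad z=\frac1{1+\xi+j},\quad\gamma=\frac{\omega u}{2p^2}.$$
Then $q=p(1-\gamma)$ and $Np=rN'\omega/\xi$, and the constraint (4) reads $\gamma=(1+\omega)\xi z$. Put
$$\Gamma=1+\omega-\tfrac12\gamma\omega,\qquad\hat\omega=\frac{\omega}{(1+\omega)(1+\omega z)} .$$
The definitions (8) become
$$M_1=\tfrac12ru\,\Gamma,\qquad M_2=r^2N'(1+\omega)(1+\omega z).$$
From these and (9) we obtain
$$D=\hat\omega L\le1-\rho^3,\qquad L=1+(1+\omega)z+\frac{1-\gamma/2}{\Gamma}\le1+(1+\omega)z+\rho,\tag{16}$$
$$H\equiv\frac{sG}{\xi}=\frac{2z}{1+\omega z}+\frac{\gamma(1+\omega/2)+(1-\gamma)j}{\xi\,\Gamma}\ \ge\ \frac{2z}{1+\omega z}+z\Big(1+\frac\omega2\Big)+\frac{(1-\gamma)\rho j}{\xi}.\tag{17}$$
The constraint also gives $p/N=M_1(1+\omega z)/(M_2z\Gamma)$. So $B$ has two exact forms, and (10) bounds each of them:
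$$B=\frac{\tau M^2\hat\omega}{M_1r\xi}\ge\frac{\tau(1-g)\hat\omega}{2\xi},\qquad B=\tau\Big(\frac{MN}{M_2}\Big)^2\frac{1+\omega z}{z\Gamma}\ge\tau g\,(1+\xi\rho).\tag{18}$$

**The comparison.** Suppose $\tau>1$. Then $\theta=1-g/B$ lies in $(0,1)$. With $(\cdot)_+$ the positive part, set
$$\sigma=\frac{s^6}{c}\Big(1-\frac{4(1-c)}{3a_*D}\Big)_+^2 .$$
We claim that the inequality
$$2a_*\sigma DL<\tau\theta H\tag{19}$$
cannot hold at all $r>r_p$.

Assume that it does. Just below $s=1$ we have $Z<\zeta$. At a first point of contact, $v=v_0+\Lambda$ with $\Lambda=s^3\big[a_*D-\frac43(1-c)\big]$. The Cauchy-Schwarz inequality gives
$$\frac{v^2}B\le\frac{v_0^2}g+\frac{\Lambda_+^2}{B-g}.$$
Here $\Lambda_+^2=c\,a_*^2D^2\sigma$. The first bound in (18) gives $(B-g)G\ge\frac12\theta\tau c\,\hat\omega H$. Hence (19) implies $\Lambda_+^2<(B-g)a_*G\le(B-g)\zeta G$.

By (14) and (15), $-Z_s<-\zeta_s$ at the contact point, which is impossible at a first contact. So $Z<\zeta$ for all $s<1$. Letting $s\to0$ gives $\tau\le1$, a contradiction. This proves the claim.

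Two bounds on $\sigma$ will be used:
$$\sigma\le1\ \text{ always},\qquad\sigma\le(1-g)^6\ \text{ if }a_*D\le\tfrac8{21}.\tag{20}$$
The first holds because $a_*D<4/3$. The second follows from $1-\frac72(1-c)\le c^{7/2}$.

### B. Weakly coupled hairy shells

The quantities $\xi$ and $\omega$ are $-4\nabla^t\nabla_tf$ and $-4$ times the angular eigenvalue of $\nabla^\mu\nabla_\nu f$. They measure the Gauss-Bonnet terms against the Einstein terms. We call a hairy shell **weakly coupled** if
$$\epsilon\equiv\xi+\omega=4|F|\,\frac{(Nr)'}{Nr}\le\frac14\qquad\text{for }r>r_p .\tag{21}$$
This is an explicit condition of the type under which the theory is known to be well posed [12]. No linearization is involved.

Assume (21) and $\tau>1$. We will verify (19).

First, $(1-\gamma)\rho=\rho-\xi z\ge1-\epsilon\ge3\xi$. Hence (17) and (16) give
$$H\ge\frac3{1+\epsilon+j}+3j\ge\frac3{1+\epsilon},\qquad L\le\frac{3+2\xi+\omega^2}{1+\xi}<3.07 .\tag{22}$$
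Also $\rho\ge4/5$, so $a_*D<0.355<8/21$. By (18), $\theta\ge\theta_0\equiv\xi/(1+\epsilon)$. Note that $1-\theta_0=(1+\omega)/(1+\epsilon)$.

*Case $\theta\ge1-\theta_0$.* We use $\sigma\le1$ and $\rho(1-\rho^3)\le0.3904$:
$$\frac{2a_*\sigma DL}{\theta H}\le\frac{2a_*}{3}\,\rho(1-\rho^3)\,L\,(1+\epsilon)^2<0.91 .$$

*Case $\theta_0\le\theta\le1-\theta_0$.* Here $\theta(1-\theta)\ge\xi(1+\omega)/(1+\epsilon)^2$. Since $B=g/(1-\theta)$, relations (18) and (20) give
$$\sigma\hat\omega\le\frac{2\xi\,g(1-g)^5}{1-\theta}\le\frac{0.134\,\xi}{1-\theta},$$
because $g(1-g)^5\le5^5/6^6$. Next we use $1+\epsilon\le(1+\xi)(1+\omega)$ and $(3+2\xi+\omega^2)(1+\omega/2)\le3+2\epsilon$. With (22) these give
$$\frac{L^2(1+\epsilon)^3}{1+\omega}\le(3+2\epsilon)^2(1+\epsilon)\le\frac{245}{16}.$$
Therefore
$$\frac{2a_*\sigma\hat\omega L^2}{\theta H}\le\frac{0.268\,a_*}{3}\cdot\frac{245}{16}<0.994 .$$

In both cases (19) holds, which contradicts the claim of Section III A. So $\tau\le1$.

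**Theorem 2.** *For $f=\eta\psi^2$, every weakly coupled Dirichlet or Neumann hairy shell satisfies $x\ge x_*$.*

For $r_s\ge4.1M$ the same conclusion follows from Theorem 1, without (21).

### C. Regular hairy shells of arbitrary strength

We now drop (21) and solve the field equations for the highest derivatives. Put $\mathcal F=1-4F'$ and $V=1+\xi$. Equation (4) reads $4\nu pW=2uV+y$, and (5) and (6) give
$$4Wp'=2u\mathcal F-y,\qquad\frac{WN''}{N}=-\nu p\mathcal F-Vp'-\frac y{2r},\tag{23}$$
$$-\frac{W^2K'}{N}=\frac u2(3uV+y)\,\mathcal F-\frac{y^2}8+\frac{uy}2(\omega-\xi).\tag{24}$$
Inserting (24) into (7), we find
$$\frac{\Delta}{r^2W^2}\,\mathcal F=1-8\eta\psi'^2-\xi-2\omega-\frac{2F^2y}{W^2}+\gamma\omega\rho^2(\omega-\xi),\tag{25}$$
where $\Delta=r^2W^2-8f_\psi^2u(3uV+y)$. These identities hold for either sign of $F$.

The function $\Delta$ is the determinant of the system for the highest derivatives. Its zeros are where numerical solutions develop cusp singularities and branches end [11,13]. We call a hairy shell **regular** if $\Delta\ne0$ for $r\ge r_p$. Then $\Delta>0$ there, by its sign at infinity.

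Regularity bounds the strength of the hair. For $r\ge r_p$ we claim that
$$\Sigma\equiv\xi(1-\omega^2)+2\omega<1 .\tag{26}$$
We have $\Sigma=0$ at $r_p$. Consider a first point where $\Sigma=1$. There $\omega\le1/2$ and $\xi\le1$. Since $\gamma\rho\le\xi$, the right side of (25) is at most $1-\Sigma=0$. Hence $\mathcal F\le0$, and $p'<0$ by (23). It follows that
$$\omega'=\frac pr(\mathcal F-1-\omega)+\frac{\omega p'}{p}<0 .$$
By (23) and $uV\le2\nu pW$, we also have
$$\xi'=\nu(\mathcal F-V)-\omega\rho\Big[\nu\mathcal F+\frac{2uV\mathcal F+(1+2\omega-\xi)y}{4pW}\Big]\le-\nu\big[V+(1-2\omega\rho)|\mathcal F|\big]<0 .$$
Since $\Sigma$ is increasing in both $\xi$ and $\omega$, we get $\Sigma'<0$. This is impossible at a first crossing, so (26) holds.

From (26) we obtain $\omega<1/2$, $\xi\le1-\frac32\omega$ and $\xi(1+2\omega)\le1$. The last inequality gives $\gamma\le1/2$. The final term of (17) is then at least $\gamma\rho j/\xi=zj=1-z(1+\xi)$. Therefore
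$$H\ge1+z\big(2\rho+\tfrac\omega2-\xi\big)\ge1+z,\qquad L\le(1+\rho)(1+z).$$
Since $\rho\ge2/3$,
$$\frac{DL}{H}\le(1-\rho^3)(1+\rho)\le\frac{95}{81}<\frac65 .$$
By (18), $\tau\theta\ge\tau-1$. So (19) would hold everywhere if $\tau\ge1+\frac{12}5a_*$. Hence $\tau<1+\frac{12}5a_*$, and
$$16x^2>\frac{a_*}{1+\frac{12}5a_*}>\frac14 .$$

**Theorem 3.** *For $f=\eta\psi^2$, every regular Dirichlet or Neumann hairy shell satisfies $x>1/8$.*

## IV. Construction of backreacting hairy Dirichlet and Neumann reflecting shells

We now set $r_s=1$, $s=1/r$, $c=2M$ and $a=16x^2$, so that $8\eta=2a/c^2$. As unknowns we take $\Phi=\sqrt{8\eta}\,\psi$ and $m$, where $u=csm$. Then
$$y=\frac{c^2}{2a}\,p^2s^2\Phi_s^2,\qquad\omega=p^2s^3\Phi\Phi_s,\qquad f_\psi^2=\frac{a\Phi^2}{8c^2}.$$
Equations (23) and (7) become
$$cs^2m_s=-u(1-\rho\mathcal F)-\tfrac12\rho y,\qquad p^2s^2\Phi_{ss}=(p'+\nu p)\Phi_s+\frac{2a}{c^2}\frac{K'}N\Phi .\tag{27}$$
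Here $\nu$, $p'$, $K'/N$ and $\mathcal F$ are given by (4) and (23)–(25).

Near $m=1$, $\Phi=\Phi_s=0$, these formulas give
$$\nu,\,p'=O(cs^2),\qquad\xi,\,\omega,\,\mathcal F-1=O(s^3),\qquad K'/N=O(c^2s^4).$$
In each case the quantity is the stated monomial times an analytic function. So (27) is a regular analytic system on $0\le s\le1$, for $a>0$ and $0\le c<1$.

For $c>0$, a solution of (27) solves all of (4)–(7), with $N$ obtained by integrating $\nu$. Indeed, the constraint is a first integral of (5)–(7). Its derivative therefore reproduces the value of $N''$ in (23).

We solve (27) with $m=1$, $\Phi=0$ and $\Phi_s=b$ at $s=0$. For small $b$ the solution exists on $[0,1]$. It is odd in $b$, so $\Phi=b\,\varphi(s;b^2,a,c)$ with $\varphi$ analytic. At $b=0$,
$$\big((1-cs)\varphi_s\big)_s+3as^2\varphi=0 .\tag{28}$$
With $\varphi(1)=0$ or $\varphi_s(1)=0$, this Sturm-Liouville problem has simple eigenvalues $a_n(c)=16x_n(c)^2$, $n=1,2,\dots$ The $n$th eigenfunction has $n-1$ nodes.

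Differentiating (28) with respect to $a$ gives
$$(1-c)\big[\varphi_s\,\partial_a\varphi-\varphi\,\partial_a\varphi_s\big]_{s=1}=3\int_0^1s^2\varphi^2ds\ne0 .$$
So the boundary condition has a nonzero $a$-derivative at $a_n$. As usual for bifurcation from a simple eigenvalue [14], the implicit function theorem yields exact solutions with
$$a=a_n(c)+\kappa_n(c)\,b^2+O(b^4).\tag{29}$$
For small $b\neq0$ they are regular, weakly coupled hairy shells.

**The limit $r_s\to2M$.** The Rayleigh quotient of (28) gives $a_1(c)\ge a_*$. For an upper bound, multiply the eigenfunction of (12) by a cutoff. Take the cutoff linear in $\ln(1-s)$, falling from 1 at $1-s=\sqrt\delta$ to 0 at $1-s=\delta$. This trial function is admissible for both boundary conditions. It gives
$$\limsup_{c\to1}a_1(c)\le a_*+O(1/|\ln\delta|).$$
Letting $\delta\to0$, we conclude that $x_1(c)\to x_*$.

**The limit $r_s\gg M$.** At $c=0$ the system remains nonlinear. There $p=1$, $W=r-\Phi\Phi'$ and $\mathcal F=W'$. The first equation of (27) gives $m=r/W$, and the second becomes
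$$(r^2\Phi')'=a\,\Phi\,(W^{-3})' .\tag{30}$$
Its linearization is the equation solved in [8]. The radii tabulated there correspond to $x_1(0)\approx0.803$ (Dirichlet) and $x_1(0)\approx0.306$ (Neumann).

Multiply (30) by the $n$th linear mode $\varphi$ and integrate by parts. Either boundary condition gives $W=r$ at the shell, so
$$3(a-a_n)\int_1^\infty\frac{\varphi\Phi}{r^4}\,dr=-a\int_1^\infty(\varphi\Phi)'\,(W^{-3}-r^{-3})\,dr .$$
Inserting $\Phi=b\varphi+O(b^3)$, we find
$$\kappa_n(0)=-2a_n\,\frac{\int_1^\infty r^{-4}\varphi^2\varphi'^2\,dr}{\int_1^\infty r^{-4}\varphi^2\,dr}<0 .$$
By continuity, $\kappa_n(c)<0$ for small $c>0$.

**Theorem 4.** *Let $f=\eta\psi^2$, and fix $r_s>2M>0$ and either boundary condition. For every $n\ge1$, a one-parameter family of regular, weakly coupled hairy shells with $n-1$ nodes bifurcates from $x=x_n(2M/r_s)$. We have $x_1\to x_*$ as $r_s\to2M$, so the constant in Theorem 2 is optimal for each boundary condition. For each $n$ and sufficiently small $M/r_s$, the family starts into the region $x<x_n$.*

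In particular, large shells can carry hair below the lowest linear threshold. A no-hair theorem for them cannot be read off from the linear spectrum.

## V. Conclusions

We have analysed static scalar hair outside neutral reflecting shells without linearizing the field, fixing the metric or taking the radius large. For both boundary conditions, the necessary conditions on $x=\sqrt\eta M/r_s^2$ are as follows.

| Solutions | Range | Necessary condition |
|---|---|---|
| Linearized field [8] | $r_s\gg M$ | $x\ge1/(8\sqrt3)\approx0.072$ |
| All hairy shells, any coupling (3) | $r_s>2M$ | relation (11), with limit $1/4$ for $r_s\gg M$ |
| Regular, $f=\eta\psi^2$ | $r_s>2M$ | $x>1/8$ |
| Weakly coupled, $f=\eta\psi^2$ | $r_s>2M$ | $x\ge x_*\approx0.213$ (optimal) |

We also proved that backreacting hairy shells exist at every compactness. For large Neumann shells, the true onset of hair lies between $1/4$ and the linear value $0.306$, and strictly below the latter.

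Some questions remain open. For regular solutions with $r_s<4.1M$ that violate (21), we have proved only (11) and $x>1/8$, and we have not shown that $x\ge x_*$. For large Dirichlet shells alone, a constant above $1/4$ may hold. As in [8], the shell is treated as a boundary, and we have not studied its interior or the stability of the solutions.
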